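\documentclass[11pt,onecolumn,twoside]{IEEEtran}
\usepackage{amsmath, amssymb, cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\EX}{\mathbf{E}}
\newcommand{\PR}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\geo}{\mathsf{geo}}

\begin{document}

\title{Dispersion of Systems with Queue-Length Dependent Service Quality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee, Seo, and Varshney found the capacity of a server whose additive errors depend on the length of its queue. We determine the next term in the amount of information that such a server can process. With $n$ jobs and error probability $\epsilon$, this amount is $nc+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)+o(\sqrt n)$, where $c$ is the capacity per job and $V_\epsilon$ is an extremal variance over capacity-achieving input processes. The result holds for arbitrary noise on finite alphabets, with or without timestamps at the receiver. Besides stability, it needs only finite second moments of the service times and batch sizes, and this condition is necessary. Without it the strong converse still holds, but the second term can be governed by a stable law. The proof also gives the normal approximation for every indecomposable finite-state channel.
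\end{abstract}

\section{Introduction}
\label{sec:intro}
Suppose that a requester encodes a message into $n$ jobs, and a dispatcher feeds these jobs at rate $\lambda$ to a first-in first-out server. The server makes errors, and their law depends on its backlog. Chatterjee, Seo, and Varshney \cite{CSV} introduced this \emph{queue-channel} as a model of an overloaded crowd worker or a congested access point. Their main theorem concerns additive noise on a finite field $\F$, with law $\psi_q$ at queue length $q$, and a receiver that has timestamps. Under moment and support conditions, it states that the capacity is
\begin{equation}
\label{eq:csv}
\lambda\Big(\log|\F|-\sum_q\pi(q)H(\psi_q)\Big),
\end{equation}
where $\pi$ is the stationary law of the queue length at departures.

Capacity does not tell the requester what a finite group of jobs can carry. Errors cluster in long busy periods, and \eqref{eq:csv} does not register this clustering. We study $M^*(n,\epsilon)$, the largest number of messages that $n$ jobs can convey with error probability $\epsilon$, and obtain the following.

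\begin{itemize}
\item {\bf Normal approximation:} Let the noise at each queue length be an arbitrary channel on fixed finite alphabets. If service times and batch sizes have finite second moments, then, with or without timestamps,
\begin{equation}
\label{eq:main}
\log M^*(n,\epsilon)=nc+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)+o(\sqrt n),\qquad 0<\epsilon<1
\end{equation}
(Theorem~\ref{thm:second}). Here $c$ is the capacity per job and $\Phi$ is the standard normal distribution function. The \emph{dispersion} $V_\epsilon$ takes one value for $\epsilon<1/2$ and one for $\epsilon\ge 1/2$. In the setting of \eqref{eq:csv}, both values are given by an explicit expectation over one busy period.

\item {\bf Sharp moment condition:} For every stable queue that violates the moment condition, \eqref{eq:main} fails in the setting of \eqref{eq:csv} whenever $H(\psi_q)$ is non-decreasing and non-constant. For renewal arrivals of finite variance and a power-law service tail of index $\alpha\in(1,2)$, we find the exact second term, on the scale $n^{1/\alpha}$ (Theorem~\ref{thm:heavy}).

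\item {\bf Strong converse:} Formula \eqref{eq:csv} and its extension to arbitrary noise hold for every stable queue and every fixed $\epsilon<1$ (Theorem~\ref{thm:first}).
\end{itemize}

The main difficulty is the converse in \eqref{eq:main}. Without symmetry or timestamps, the optimal input and output processes are not explicit, and they are not known to mix quickly. We therefore compare the optimal output distributions for blocks of length $k$ and $2k$. Optimality forces their log-likelihood ratio to be small in $L^1$ under any good code. We convert this into an $L^2$ bound that survives summation over dyadic scales (Lemma~\ref{lem:local}). As a result, the variance that governs a codeword is determined by the frequencies of its short subwords.

\subsection{Related Literature}
Seo, Chatterjee, and Varshney \cite{SCV} extended \eqref{eq:csv} to continuous time, non-additive noise, and several users, with timestamps. Noise that depends on waiting times, including quantum noise, is treated in \cite{CJM,MJC}, and \cite{MJCT} uses busy periods to construct codes for erasures. These works concern the first-order term.

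For discrete memoryless channels, \eqref{eq:main} is Strassen's theorem \cite{Strassen}; see also \cite{Hayashi,PPV}. Among results with memory, the closest to ours is that of Polyanskiy, Poor, and Verd\'u \cite{PPVGE} on the Gilbert--Elliott channel, with and without receiver state information. Markov additive noise \cite{HW} and coherent Gaussian fading \cite{PVfading} have also been studied. In those models, symmetry identifies an optimal i.i.d.\ input. Without symmetry, the dispersion is known for i.i.d.\ states revealed to the receiver \cite{IF}, and for states with memory revealed to both terminals \cite{TT}. Our state is unbounded, may mix slowly, and may be hidden from both terminals. To our knowledge, \eqref{eq:main} is new even for general indecomposable finite-state channels, for which the capacity and the strong converse are classical \cite{Gallager,Wolfowitz}.

We borrow several tools. Theorem~\ref{thm:first} follows the classical method of cutting a channel into blocks \cite{Wolfowitz}. Lemma~\ref{lem:good} adapts the use of Augustin's converse by Polyanskiy and Verd\'u \cite{PVemp}. Our smoothing of output distributions is a relative of blowing-up \cite{AGK} and of the smoothing in \cite{LHV}. The coupling of renewal processes is standard \cite{Lindvall}.

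\subsection{Organization}
Sec.~\ref{sec:model} describes the queue and the noise. Sec.~\ref{sec:coding} proves the two coding theorems. Sec.~\ref{sec:timing} evaluates the dispersion when timestamps are available and treats heavy tails, and Sec.~\ref{sec:noTiming} discusses additive noise without timestamps. Supporting proofs follow the conclusion.

\section{System Model}
\label{sec:model}
We use the model of \cite{CSV}, with weaker assumptions and more general noise.

\subsection{Queuing Discipline}
Time is slotted and the system starts empty. Jobs arrive when a slot opens and depart when a slot closes, possibly the same one. Service times $S_i$ are i.i.d.\ on $\{1,2,\ldots\}$, with law $p_S$ and mean $1/\mu$, and are independent of the arrivals. \emph{Type I} arrivals have i.i.d.\ gaps on $\{1,2,\ldots\}$, with law $p_A$ and mean $1/\lambda$. \emph{Type II} arrivals come in i.i.d.\ batches, one per slot, whose sizes have law $m_A$ on $\{0,1,\ldots\}$ and mean $\lambda$. Our only standing assumption is $0<\lambda<\mu$. Some results also use the condition
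\begin{equation}
\label{eq:M}
p_S\text{ has a finite second moment, and for Type II arrivals so does }m_A. \tag{M}
\end{equation}

Job $i$ arrives in slot $A_i$, departs in slot $D_i$, and leaves $Q_i$ jobs behind. The dispatcher keeps running after a codeword ends. Cutting the sequence $\{Q_i\}$ after each zero divides it into i.i.d.\ \emph{cycles}. Let $\tau$ be the number of jobs in the first cycle.

\begin{lemma}
\label{lem:queue}
We have $\EX\tau<\infty$ and $\EX D_n=n/\lambda+o(n)$. Condition \eqref{eq:M} is equivalent to $\EX\tau^2<\infty$, and it implies $\EX D_n=n/\lambda+O(1)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:queue}.
\end{IEEEproof}

The long-run law of $Q_i$ is $\pi(q)=\EX[\#\{i\le\tau:Q_i=q\}]/\EX\tau$. Let $d$ be the greatest common divisor of the possible values of $\tau$. For Type I arrivals, and for Type II arrivals with $m_A(1)>0$, we have $\PR(\tau=1)>0$, so $d=1$. This covers all queues in \cite{CSV}. If $d>1$, the proofs of Sec.~\ref{sec:coding} are applied with $d$ consecutive jobs as one letter, and ``stationary'' refers to shifts by $d$. Other lengths follow because $M^*$ is monotone in $n$.

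\subsection{Service Noise}
Let $\cX,\cY$ be finite, and let $W_0,W_1,\ldots$ be arbitrary channels from $\cX$ to $\cY$. Zero entries are allowed. The inputs $X_i$ are independent of the queue. Given the inputs and the evolution of the queue, the outputs are independent, with $Y_i\sim W_{Q_i}(\cdot|X_i)$. The noise is \emph{additive} if $\cX=\cY=\F$ and $W_q(y|x)=\psi_q(y-x)$. We then write $Z_i=Y_i-X_i$, $h_q=H(\psi_q)$, and $\bar h=\sum_q\pi(q)h_q$.

A receiver \emph{without timestamps} observes $Y^n$. A receiver \emph{with timestamps} also sees the arrival and departure times. These matter only through $Q^n$ \cite[Prop.~1]{CSV}, so we take its observation to be $(Y^n,Q^n)$.

Logarithms are natural, and $\|\cdot\|_2$ is the $L^2$ norm. The letter $b$ denotes a finite constant that depends only on the system and may change from line to line.

\section{Capacity and Dispersion of Queue-channel}
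\label{sec:coding}
This section covers both arrival types and both receivers.

\subsection{Definition}
\begin{definition}
An $(n,M,\epsilon)$ code maps $M$ equally likely messages into $\cX^n$ and has a decoder with average error probability at most $\epsilon$. The largest possible $M$ is $M^*(n,\epsilon)$.
\end{definition}

Let $\imath_n$ be the information density between $X^n$ and the observation. Its mean under an input law $\nu$ is $I_n(\nu)$. Put $C_n=\max_\nu I_n(\nu)$ and $c=\lim_n C_n/n$; the limit is shown to exist below.

\begin{definition}
A stationary input process $\nu$ is \emph{capacity-achieving} if $I_n(\nu)/n\to c$. The set of these processes is $\cP$.
\end{definition}

All direct parts rest on Shannon's bound \cite{PPV}. For any input law, any $M$, and any $t>0$, there is an $(n,M,\epsilon)$ code with
\begin{equation}
\label{eq:shannon}
\epsilon\le\PR(\imath_n\le\log M+t)+e^{-t}.
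\end{equation}

We next isolate the properties of the queue that the proofs use. Consider a channel that evolves by a fixed rule $(s_i,Y_i)=\varphi(s_{i-1},X_i,\omega_i)$, where the $\omega_i$ are i.i.d.\ and independent of the input. The input and output alphabets are finite. The \emph{run started at $i$} is obtained by setting $s_{i-1}$ equal to a fixed initial state. The channel itself is the run started at $1$.

\begin{definition}
Such a channel is \emph{coalescing} if it satisfies (i), and \emph{strongly coalescing} if it also satisfies (ii).
\begin{itemize}
\item[(i)] There is a tight family $\{T_{i,j}\}_{i<j}$ of non-negative integer functions of $\omega$ such that, for every input, the runs started at $i$ and $j$ have equal outputs from time $j+T_{i,j}$ on.
\item[(ii)] We have $\sup_{i<j}\EX T_{i,j}<\infty$. Moreover, for every input and starting time, replacing $\omega_i$ by an independent copy $\omega_i'$ changes outputs only in $[i,i+L_i)$, where $L_i=L(\omega_i',\omega_i,\omega_{i+1},\ldots)$ and $\EX L_i^2<\infty$.
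\end{itemize}
\end{definition}

\begin{proposition}
\label{prop:reduction}
Without timestamps, the queue-channel is coalescing, and it is strongly coalescing under \eqref{eq:M}. With timestamps, the same holds for a channel that is equivalent to it in the following sense. For each $\epsilon$, $M^*(n,\epsilon)$ for either channel is at most $M^*(n+\lceil n^{1/4}\rceil,\epsilon+o(1))$ for the other. Uniformly over inputs, their information densities differ in $L^1$ by $o(n)$, and by $O(1)$ under \eqref{eq:M}.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:reduction}.
\end{IEEEproof}

These differences do not affect $c$, $\cP$, or the expansions below, which are continuous in $\epsilon$. Hence we work with a general coalescing channel, and let $Y$ and $\cY$ denote its whole output and output alphabet.

\subsection{First-Order Coding Theorem}
For an interval $B$, let $X_B$ be the input on $B$, and let $Y^B$ be the output on $B$ of the run started at $\min B$. Given $X_B=x$, its law is denoted by $W^{|B|}_x$. The \emph{deficit} of $B$ is
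\[
\delta_B=C_{|B|}-I(X_B;Y^B)\ge0.
\]
Suppose $[1,n]$ is partitioned into $m$ intervals, called blocks, of length at most $k$. Write $X=X^n$, $Y=Y^{[1,n]}$, and $\delta=\delta_{[1,n]}$, and let $\tilde Y$ be the concatenation of the $Y^B$. Given $X$, the blocks of $\tilde Y$ are independent. The cost of a cut is
\[
\beta(k)=2+2(1+\log|\cY|)\sup_{i<j}\EX\min(T_{i,j},k).
\]
By tightness, $\beta(k)=o(k)$.

\begin{lemma}
\label{lem:cut}
The limit $c$ exists, and $|C_k-kc|\le\beta(k)$. For every input and every partition as above,
\begin{align}
\EX|\imath(X;Y)-\imath(X;\tilde Y)|&\le 2m\beta(k), \label{eq:cutdens}\\
|I(X;Y)-I(X;\tilde Y)|&\le m\beta(k), \label{eq:cutinfo}\\
\sum_B\delta_B&\le\delta+2m\beta(k). \label{eq:cutdef}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:cut}.
\end{IEEEproof}

A short burst of changed outputs can alter a log-likelihood greatly, so we smooth all distributions. For $y,y'\in\cY^k$, let $\varrho(y,y')$ be the minimum of
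\[
\sum_J\big(\log k+|J|\log(2|\cY|)\big)
\]
over families of intervals $J\subseteq[1,k]$ that cover $\{i:y_i\ne y_i'\}$. This is a metric. Summing over all families of intervals gives
\[
\sum_y e^{-\varrho(y,y')}\le\prod_J\big(1+2^{-|J|}/k\big)\le e.
\]
For a distribution $P$ on $\cY^k$, define $\hat P(y)=\max_{y'}P(y')e^{-\varrho(y,y')}$. Then $\hat P>0$, and
\begin{equation}
\label{eq:smooth}
\hat P\ge P,\qquad \sum_y\hat P(y)\le e,\qquad |\log\hat P(y)-\log\hat P(y')|\le\varrho(y,y').
\end{equation}

Let $R_k$ be the output distribution that attains $C_k$. It satisfies $D(W^k_x\|R_k)\le C_k$ for every $x$ \cite[Thm.~4.5.1]{Gallager}. Our substitute for the information density is
\[
F=\sum_B f_{|B|}(X_B,Y^B),\qquad f_k(x,y)=\log\frac{\hat W^k_x(y)}{\hat R_k(y)}.
\]
By \eqref{eq:smooth} and Jensen's inequality, $f_k(x,\cdot)$ has mean at most $C_k+1$ under $W^k_x$. Therefore
\begin{equation}
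\label{eq:mean}
\EX[F|X]\le nc+m(\beta(k)+1).
\end{equation}

\begin{lemma}
\label{lem:F}
For every input,
\begin{equation}
\label{eq:FL1}
\EX|\imath(X;Y)-F|\le\delta+m(4\beta(k)+5).
\end{equation}
If $X$ is the transmitted word of an $(n,M,\epsilon)$ code, then for every $t>0$,
\begin{equation}
\label{eq:Fconv}
\PR(F\le\log M-m-2t)\le\epsilon+e^{-t}+\frac{m(\log k+2\beta(k))}{t}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:F}.
\end{IEEEproof}

\begin{theorem}
\label{thm:first}
For every stable queue-channel, with or without timestamps, and every $\epsilon\in(0,1)$,
\[
\lim_{n\to\infty}\frac{\log M^*(n,\epsilon)}{\EX D_n}=\lambda c.
\]
With timestamps and additive noise, $\lambda c$ equals \eqref{eq:csv}. With timestamps, arbitrary noise, and $d=1$,
\begin{equation}
\label{eq:single}
c=\max_P\sum_q\pi(q)I(P,W_q).
\end{equation}
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:queue}, the first claim amounts to $n^{-1}\log M^*\to c$. Fix $k$, and use blocks of length $k$ and at most one shorter block.

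We begin with the converse. Given $X$, the terms of $F$ are independent and bounded. So \eqref{eq:mean} shows that $F\le nc+n(\beta(k)+2)/k$ with probability tending to one. Fix $\gamma>0$ and take $t=\gamma n$ in \eqref{eq:Fconv}. If $k$ is large, the right side stays bounded away from one as $n\to\infty$. Hence $\limsup n^{-1}\log M^*\le c+2\gamma+(\beta(k)+3)/k$. Let $k\to\infty$ and then $\gamma\to0$.

For achievability, give the blocks independent optimal inputs. The law of large numbers and Lemma~\ref{lem:cut} yield $\limsup\EX|\imath_n/n-c|\le3\beta(k)/k$. Apply Markov's inequality and \eqref{eq:shannon}, and let $k\to\infty$.

Finally, for the queue-channel with timestamps, $I(X^n;Y^n|Q^n)\le\sum_iI(X_i;Y_i|Q_i)$, with equality for independent inputs. For additive noise, the uniform input maximizes every term. The laws of $Q_i$ converge to $\pi$ in Ces\`aro mean, and in total variation if $d=1$. Both formulas follow.
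\end{IEEEproof}

\subsection{Second-Order Coding Theorem}
From now on the channel is strongly coalescing, and $\beta=\sup_k\beta(k)<\infty$. For a function $g$ of $(X,\omega)$, let $g^{(i)}$ be its value when $\omega_i$ is replaced by $\omega_i'$. The Efron--Stein inequality states that $\Var(g|X)\le\frac12\sum_i\EX[(g-g^{(i)})^2|X]$. Together with \eqref{eq:smooth}, it gives
\begin{equation}
\label{eq:ES}
\Var\big(\log\hat P(Y^{[1,k]})\,\big|\,X^k=x\big)\le bk\log^2(2k)
\end{equation}
for every $P$ and $x$. This crude bound already shows that good codes have small deficit.

\begin{lemma}
\label{lem:good}
Fix $\epsilon<1$. If each of the $M$ messages of a code of length $n$ has error probability at most $\epsilon$, then $I(X;Y)\ge\log M-O(\sqrt n\log n)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:good}.
\end{IEEEproof}

The next lemma is the central step. Let $2\le k\le K$ be powers of two. Let $F_k$ be the sum $F$ for the partition of $[1,K]$ into blocks of length $k$, and put $\bar F_k=F_k-\EX[F_k|X]$.

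\begin{lemma}
\label{lem:local}
There are positive numbers $\eta(k)\to0$, independent of $K$, such that every input on $[1,K]$ with deficit at most $K^{2/5}$ satisfies
\[
\|\bar F_K-\bar F_k\|_2\le\eta(k)\sqrt K.
\]
\end{lemma}
\begin{IEEEproof}
Let $\cF_i=\sigma(X,\omega_1,\ldots,\omega_i)$ and
\[
\partial_ig=\EX[g|\cF_i]-\EX[g|\cF_{i-1}]=\EX[g-g^{(i)}|\cF_i].
\]
Write $k=2^{j_0}$ and $K=2^{j_1}$. Let $u$ be uniform on $[1,K]$ and independent of everything else, and put $a_j=\partial_uF_{2^j}$. Martingale differences are orthogonal, so
\[
\|\bar F_K-\bar F_k\|_2=\sqrt K\,\|a_{j_1}-a_{j_0}\|_2.
\]
Replacing $\omega_i$ affects only the block containing $i$, and only on an interval of length $L_i$. Let $\Lambda$ be $\EX[L_i|\cF_i]$ evaluated at $i=u$. It has a fixed square-integrable law, and \eqref{eq:smooth} gives
\begin{equation}
\label{eq:dom}
|a_j|\le b(j+\Lambda).
\end{equation}

We next compare consecutive scales in $L^1$. Let $l=2^{j+1}\le K$. For a dyadic block $B$ of length $l$, with halves $B'$ and $B''$, set
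\[
\Delta=f_l(X_B,Y^B)-f_{l/2}(X_{B'},Y^{B'})-f_{l/2}(X_{B''},Y^{B''}).
\]
Then $\partial_i(F_l-F_{l/2})=\partial_i\Delta$ for $i\in B$. Applying \eqref{eq:FL1} on $B$, once with one block and once with two, gives $\EX|\Delta|\le2\delta_B+b$.

Let $\Delta_1$ be $\Delta$ clipped to $[-\sqrt l,\sqrt l]$, and let $\Delta_2=\Delta-\Delta_1$. By Cauchy--Schwarz and orthogonality,
\[
\frac1l\sum_{i\in B}\EX|\partial_i\Delta_1|\le\Big(\frac{\EX\Delta_1^2}{l}\Big)^{1/2}\le\Big(\frac{\EX|\Delta|}{\sqrt l}\Big)^{1/2}.
\]
The difference $|\Delta_2-\Delta_2^{(i)}|$ is at most $b(j+L_i)$. It vanishes unless $|\Delta|$ or $|\Delta^{(i)}|$ exceeds $\sqrt l$, an event of probability at most $2\EX|\Delta|/\sqrt l$. Cauchy--Schwarz therefore gives
\[
\EX|\partial_i\Delta_2|\le bj\Big(\frac{\EX|\Delta|}{\sqrt l}\Big)^{1/2}.
\]
By \eqref{eq:cutdef}, the average of $\delta_B$ over blocks of length $l$ is at most $(l/K)K^{2/5}+2\beta\le l^{2/5}+2\beta$. Averaging over blocks and using the concavity of the square root, we obtain
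\begin{equation}
\label{eq:step}
\EX|a_{j+1}-a_j|\le bj\,2^{-j/20}.
\end{equation}

It remains to pass from $L^1$ to $L^2$. Let $j^*$ be the least $j\in[j_0,j_1]$ with $j\ge\Lambda$, or $j_1$ if there is none. By \eqref{eq:dom},
\[
|a_{j^*}-a_{j_0}|\le b\Lambda\one\{\Lambda>j_0\},
\]
and $|a_{j+1}-a_j|\le bj$ whenever $j^*\le j<j_1$. With \eqref{eq:step}, the latter bound yields $\|(a_{j+1}-a_j)\one\{j\ge j^*\}\|_2\le bj2^{-j/40}$. Thus
\[
\|a_{j_1}-a_{j_0}\|_2\le b\,\|\Lambda\one\{\Lambda>j_0\}\|_2+b\sum_{j\ge j_0}j2^{-j/40}=:\eta(k),
\]
which tends to zero as $j_0\to\infty$.
\end{IEEEproof}

We apply the lemma at length $n$ as follows. Fix a power of two $k\ge2$ and an offset $0\le s<k$. Let $K$ be the power of two in $[n^{2/3},2n^{2/3})$. The \emph{standard partition} of $[1,n]$ has an initial block of length $s$, then full blocks of length $K$, and then a block shorter than $K$. It has $m=O(n^{1/3})$ blocks. Let $F$ refer to this partition, and let $\bar F_k$ now denote the sum of the variables $\bar F_k$ of all full blocks. If $\delta=O(\sqrt n\log n)$, then
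\begin{equation}
\label{eq:global}
\|F-\EX[F|X]-\bar F_k\|_2\le\eta(k)\sqrt n+o(\sqrt n).
\end{equation}
Indeed, the two end blocks are negligible by \eqref{eq:ES}. The full blocks have average deficit $O(n^{1/6}\log n)$ by \eqref{eq:cutdef}, which is below $K^{2/5}$ for large $n$. Since mutual information is concave, Lemma~\ref{lem:local} applies to the average of their input laws. Conditional variances add over blocks, and their expectations are linear in the input law. This proves \eqref{eq:global}.

If in fact $\delta=O(m)$, then \eqref{eq:FL1} gives $\EX|\imath_n-F|=O(m)$ and $\EX F\ge nc-O(m)$. In view of the pointwise bound \eqref{eq:mean}, $\EX[F|X]$ is then within $O(m)$ of $nc$ in $L^1$. Hence
\begin{equation}
\label{eq:global2}
\EX|\imath_n-nc-\bar F_k|\le\eta(k)\sqrt n+o(\sqrt n).
\end{equation}

Given $X$, $\bar F_k$ is a sum of independent, centered, uniformly bounded terms. By the Lindeberg central limit theorem,
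\begin{equation}
\label{eq:clt}
\text{if } \Var(\bar F_k|X)/n\to\Theta \text{ in probability, then } \bar F_k/\sqrt n\Rightarrow\sqrt\Theta\,\xi,
\end{equation}
where $\xi$ is standard normal and independent of $\Theta$. Let $v_k(x)$ be $1/k$ times the variance of $f_k(x,\cdot)$ under $W^k_x$, and put $V_k(\nu)=\EX_\nu v_k(X^k)$.

\begin{proposition}
\label{prop:V}
The set $\cP$ is nonempty and weakly compact. For $\nu\in\cP$, the variables $(\imath_n-nc)/\sqrt n$ converge in distribution to a symmetric law with finite variance $V(\nu)$. The function $V$ is continuous on $\cP$, and
\begin{equation}
\label{eq:Vk}
\big|\sqrt{V(\nu)}-\sqrt{V_k(\nu)}\big|\le\eta(k).
\end{equation}
\end{proposition}
\begin{IEEEproof}
Take any inputs $X^n$ with $I(X;Y)=nc-o(n)$. Average the laws of their subwords of length $l$ over all positions. Along a subsequence, these averages converge for every $l$ to the marginals of a stationary process $\nu$, which we call an \emph{empirical limit}. By \eqref{eq:cutinfo},
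\[
I(X;Y)\le\sum_BI(X_B;Y^B)+m\beta.
\]
Average this over the $l$ translates of the partition into blocks of length $l$. Concavity and continuity of $I_l$ give
\begin{equation}
\label{eq:Pchar}
I_l(\nu)\ge lc-\beta\qquad\text{for all }l.
\end{equation}
So every such empirical limit lies in $\cP$, and $\cP$ is nonempty. A member of $\cP$ is its own empirical limit. Thus $\cP$ is the closed set defined by \eqref{eq:Pchar}, and its members have deficit at most $2\beta$ at every length.

Lemma~\ref{lem:local} now gives $|\sqrt{V_K(\nu)}-\sqrt{V_k(\nu)}|\le\eta(k)$ for all large $K$. Hence the continuous functions $V_k$ converge uniformly on $\cP$ to a function $V$ satisfying \eqref{eq:Vk}.

Let the input have law $\nu\in\cP$, and take $s=0$. By Birkhoff's theorem for the shift by $k$, \eqref{eq:clt} applies with a bounded $\Theta$ of mean $V_k(\nu)$. The limit law of $\bar F_k/\sqrt n$ is symmetric and has variance $V_k(\nu)$. By \eqref{eq:global}, the limit laws for $k$ and $k'$ are within $\eta(k)+\eta(k')$ in quadratic Wasserstein distance. They therefore converge to a symmetric law with variance $V(\nu)$. By \eqref{eq:global2}, this is the limit law of $(\imath_n-nc)/\sqrt n$.
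\end{IEEEproof}

We can now prove the main result.

\begin{theorem}
\label{thm:second}
Consider a stable queue-channel that satisfies \eqref{eq:M}, with arbitrary $\{W_q\}$, and with or without timestamps. For every $\epsilon\in(0,1)$,
\[
\log M^*(n,\epsilon)=nc+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)+o(\sqrt n),
\]
where
\[
V_\epsilon=\begin{cases}V_{\min}=\min_{\nu\in\cP}V(\nu),&\epsilon<1/2,\\ V_{\max}=\max_{\nu\in\cP}V(\nu),&\epsilon\ge1/2.\end{cases}
\]
The same holds for every strongly coalescing channel.
\end{theorem}
\begin{IEEEproof}
Put $r_n=(\log M^*(n,\epsilon)-nc)/\sqrt n$. We must show that $r_n\to\max_{\nu\in\cP}\sqrt{V(\nu)}\,\Phi^{-1}(\epsilon)$.

We begin with the converse. Choose $\epsilon<\epsilon_1<\epsilon_2<1$, put $z=\Phi^{-1}(\epsilon_2)$, and fix a power of two $k$ with $\eta=\eta(k)<\epsilon_2-\epsilon_1$. Work along a subsequence on which $r_n$ tends to its upper limit. We may assume that this limit is not $-\infty$.

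From an optimal code, discard the messages whose error probability exceeds $\epsilon_1$. A fraction at least $1-\epsilon/\epsilon_1$ remains. Classify the remaining codewords by how often each word of $\cX^k$ occurs at positions in each residue class modulo $k$. There are polynomially many classes, and we keep the largest. The resulting code has size $M$ with
\[
\log M\ge\log M^*(n,\epsilon)-O(\log n)\ge nc-O(\sqrt n).
\]
By Lemma~\ref{lem:good}, its deficit is $O(\sqrt n\log n)$.

Along a further subsequence, these codes have an empirical limit $\nu\in\cP$, and the limits
\[
\sigma_s^2=\lim\frac kn\sum_{\substack{0\le i\le n-k\\ i\equiv s\ (\mathrm{mod}\ k)}}v_k(x_{i+1},\ldots,x_{i+k}),\qquad 0\le s<k,
\]
exist. The sums do not depend on the codeword $x$. The average of the $\sigma_s^2$ is $V_k(\nu)$, so some $s$ satisfies $z\sigma_s\le z\sqrt{V_k(\nu)}$. Use the standard partition with this offset.

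By \eqref{eq:clt}, $\bar F_k/\sqrt n\Rightarrow\sigma_s\xi$. Combine this with \eqref{eq:mean}, and apply Chebyshev's inequality to \eqref{eq:global} at level $\sqrt{\eta n}$. Whether or not $\sigma_s=0$, we get
\[
\liminf\PR\Big(F\le nc+(z\sigma_s+3\sqrt\eta)\sqrt n\Big)\ge\epsilon_2-\eta>\epsilon_1.
\]
On the other hand, \eqref{eq:Fconv} with block length $K$ and $t=n^{2/5}$ gives
\[
\limsup\PR\big(F\le\log M-m-2n^{2/5}\big)\le\epsilon_1.
\]
The second threshold must eventually lie below the first. With \eqref{eq:Vk}, this shows that
\[
\limsup r_n\le\max_{\nu\in\cP}z\sqrt{V(\nu)}+|z|\eta+3\sqrt\eta.
\]
Let $k\to\infty$ and then $\epsilon_2\downarrow\epsilon$.

For achievability, fix $\nu\in\cP$, which need not be ergodic. On the standard partition with $s=0$, draw the blocks independently from the marginals of $\nu$. By \eqref{eq:cutinfo} and \eqref{eq:Pchar}, $\delta=O(m)$. By the law of large numbers over the full blocks, \eqref{eq:clt} holds with $\Theta=V_k(\nu)$. The input does not depend on $k$, so letting $k\to\infty$ in \eqref{eq:global2} gives
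\[
(\imath_n-nc)/\sqrt n\Rightarrow\sqrt{V(\nu)}\,\xi.
\]
Now \eqref{eq:shannon} with $t=\log n$ gives $\liminf r_n\ge\sqrt{V(\nu)}\,\Phi^{-1}(\epsilon)$.
\end{IEEEproof}

\subsection{Comments}
By Lemma~\ref{lem:queue}, the information processed in expected time $T$ is $\lambda cT+\sqrt{\lambda V_\epsilon T}\,\Phi^{-1}(\epsilon)+o(\sqrt T)$. For Type I arrivals, this requires no second moment of the gaps.

The theorem also applies outside queuing, including to channels whose state is driven by the input.

\begin{corollary}
For every indecomposable finite-state channel with finite alphabets and a fixed initial state, \eqref{eq:main} holds with constants $0\le V_{\min}\le V_{\max}<\infty$.
\end{corollary}
\begin{IEEEproof}
By \cite[Thm.~4.6.3]{Gallager}, there is an $r$ such that, for each input word of length $r$, some final state has positive probability from every initial state. Treat $r$ channel uses as one letter. Let $\omega_i$ contain an independent sample of the output and the next state for every pair of a state and an input word. With positive probability, $\omega_i$ maps all states to a single state for each input word. Thus $T_{i,j}$ and $L_i$ are bounded in terms of geometric waiting times, and the channel is strongly coalescing.
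\end{IEEEproof}

For additive noise there is a simpler converse, which we use below. With either receiver, let $\imath_n$ be the information density of uniform i.i.d.\ inputs. For every codeword, the log-likelihood ratio against uniform output symbols has the law of $\imath_n$. Summing over decoding regions, as in Appendix~\ref{app:F}, shows that every $(n,M,\epsilon)$ code obeys
\begin{equation}
\label{eq:addconv}
\PR(\imath_n\le\log M-t)\le\epsilon+e^{-t}.
\end{equation}
Suppose $(\imath_n-nc)/b_n$ has a limit law, where $b_n\to\infty$. By \eqref{eq:shannon} and \eqref{eq:addconv}, $(\log M^*(n,\epsilon)-nc)/b_n$ converges to its $\epsilon$-quantile whenever that quantile is unique.

\section{Queues with Timing Information}
\label{sec:timing}
In this section the receiver has timestamps. The dispersion can then often be read from one cycle. For i.i.d.\ inputs with law $P$, define
\[
\zeta=\sum_{i=1}^{\tau}\Big(\log\frac{W_{Q_i}(Y_i|X_i)}{PW_{Q_i}(Y_i)}-c\Big).
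\]

\begin{proposition}
\label{prop:cycle}
Assume \eqref{eq:M}. Then $V_{\min}=V_{\max}=\EX\zeta^2/\EX\tau$ in each of the following cases.
\begin{itemize}
\item[(a)] The noise is additive, and $P$ is uniform.
\item[(b)] The rows of $W_0$ are linearly independent, $\PR(\tau=1)>0$, and $P$ attains \eqref{eq:single}.
\end{itemize}
In case (a), if $w_q$ is the variance of $\log\psi_q$ under $\psi_q$, the common value is
\begin{equation}
\label{eq:Vadd}
V=\sum_q\pi(q)w_q+\frac{1}{\EX\tau}\,\EX\Big[\Big(\sum_{i=1}^\tau(h_{Q_i}-\bar h)\Big)^2\Big].
\end{equation}
\end{proposition}
\begin{IEEEproof}
Information densities on fixed finite alphabets have uniformly bounded second moments. So $\EX\zeta^2<\infty$, and $\EX\zeta=0$ by the definition of $\pi$. The regenerative central limit theorem \cite[Ch.~VI]{Asmussen} shows that $(\imath_n-nc)/\sqrt n$ is asymptotically normal with variance $\EX\zeta^2/\EX\tau$. Case (a) follows from \eqref{eq:shannon} and \eqref{eq:addconv}. Conditioning on the cycle gives \eqref{eq:Vadd}.

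In case (b), we show that $\cP$ contains only this i.i.d.\ process. Let $\nu\in\cP$, and write
\[
I_n(\nu)=\sum_iI(X_i;Y_i|Q_i)-\Big[\sum_iH(Y_i|Q_i)-H(Y^n|Q^n)\Big].
\]
The bracket is non-negative. Hence it is $o(n)$, and the one-letter marginal of $\nu$ attains \eqref{eq:single}. That marginal is $P$, since $I(\cdot,W_0)$ is strictly concave.

Fix $l$. The bracket is at least the sum of the corresponding brackets for disjoint blocks of length $l$. Each of these is an average of non-negative terms over the queue lengths in the block. The all-zero pattern has limiting probability $\pi(0)\PR(\tau=1)^{l-1}>0$, so its term must vanish. Thus $W_0^{\otimes l}$ maps the $l$-letter marginal of $\nu$ to $(PW_0)^{\otimes l}$. By linear independence, this marginal is $P^{\otimes l}$.
\end{IEEEproof}

\subsection{Discrete-time $\geo/G/1$ queue}
For Bernoulli arrivals and noise with a threshold at zero, the capacity depends on $p_S$ only through its mean \cite[Cor.~2]{CSV}. The dispersion distinguishes between service laws with the same mean.

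\begin{corollary}
\label{cor:geo}
Let the arrivals be Bernoulli, $\rho=\lambda/\mu$, and $\Var S<\infty$. Let the noise be additive with $\psi_1=\psi_2=\cdots$. Then $\pi(0)=(1-\rho)/(1-\lambda)$, and\footnote{This value of $\pi(0)$ reflects the slot convention of Sec.~\ref{sec:model} and agrees with \cite[Cor.~1]{CSV}. The value $1-\rho$ in \cite[Thm.~3]{CSV} arises if $S$ slots of arrivals, rather than $S-1$, are counted during the first service of a cycle.}
\[
V=\pi(0)w_0+(1-\pi(0))w_1+(h_1-h_0)^2\,\frac{\rho-\lambda+\lambda^2\Var S}{(1-\lambda)^2}.
\]
\end{corollary}
\begin{IEEEproof}
Here $\tau$ is the total size of a branching process. The root has $\mathrm{Bin}(S-1,\lambda)$ children, and every other job has $\mathrm{Bin}(S,\lambda)$ children. The subtree of a child has mean size $1/(1-\rho)$ and variance $(\rho(1-\lambda)+\lambda^2\Var S)/(1-\rho)^3$. The formulas for random sums give
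\begin{equation}
\label{eq:tau}
\EX\tau=\frac{1-\lambda}{1-\rho},\qquad \frac{\Var\tau}{(\EX\tau)^3}=\frac{\rho-\lambda+\lambda^2\Var S}{(1-\lambda)^2}.
\end{equation}
Finally, $\pi(0)=1/\EX\tau$, and the inner sum in \eqref{eq:Vadd} is $(h_1-h_0)(\tau/\EX\tau-1)$.
\end{IEEEproof}

Thus, if $h_0\ne h_1$ and $\epsilon<1/2$, a more regular server is strictly better at second order. The next result shows that $\cP$ cannot be replaced by its i.i.d.\ members in Theorem~\ref{thm:second}.

\begin{proposition}
\label{prop:memory}
There is a $\geo/G/1$ queue-channel with timestamps for which i.i.d.\ inputs achieve capacity, but none of them attains $V_{\min}$.
\end{proposition}
\begin{IEEEproof}
Take $\lambda=1/3$, $p_S(1)=3/4$, and $p_S(5)=1/4$. By \eqref{eq:tau}, $\EX\tau=2$ and $\Var\tau/(\EX\tau)^3=3/2$. Put $\chi_i=1$ if $Q_i=0$, and $\chi_i=-1$ otherwise. Then $n^{-1/2}\sum_{i\le n}\chi_i$ is asymptotically normal with mean zero and variance $6$.

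An input consists of a sign $u_i$ and a bit. The output is that bit if $u_i=\chi_i$, and an independent fair bit otherwise. By \eqref{eq:single}, $c=\frac12\log2$, and an i.i.d.\ input is optimal exactly when the outputs are uniform given $Q^n$. For any input with this last property,
\[
\imath_n-nc=c\sum_{i\le n}u_i\chi_i.
\]
If the signs are i.i.d.\ with mean $\bar u$, splitting $u_i=(u_i-\bar u)+\bar u$ gives $V(\nu)=c^2(1+5\bar u^2)\ge c^2$.

Instead, use independent fair bits and alternating signs with a random phase. This process belongs to $\cP$. Up to sign and $O(1)$, $\sum_iu_i\chi_i$ is twice the sum of $(-1)^i$ over the cycle ends $i\le n$. These signs form a symmetric two-state chain with holding probability $p=\PR(\tau\text{ even})\le1/4$. Its asymptotic variance is $p/(1-p)$, and there are asymptotically $n/2$ cycles. So $V(\nu)=2c^2p/(1-p)\le2c^2/3$.
\end{IEEEproof}

\subsection{Effects of Heavy Tails}
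We now show that \eqref{eq:M} is necessary whenever additive noise worsens with the backlog. For $1<\alpha<2$, let $\Phi_\alpha$ be the distribution function of the mean-zero stable law whose L\'evy measure is $\alpha t^{-\alpha-1}dt$ on $(0,\infty)$.

\begin{theorem}
\label{thm:heavy}
Consider a stable queue with timestamps and additive noise. Suppose $h_q$ is non-decreasing and non-constant, with limit $h_\infty$.
\begin{itemize}
\item[(a)] We have $\log M^*(n,\epsilon)=nc+O(\sqrt n)$ for every $\epsilon\in(0,1)$ if and only if \eqref{eq:M} holds.
\item[(b)] Suppose the arrivals are Type I with gaps of finite variance, and $\PR(S>t)\sim at^{-\alpha}$ with $a>0$ and $1<\alpha<2$. Then, for every $\epsilon\in(0,1)$,
\[
\log M^*(n,\epsilon)=nc-\frac{h_\infty-\bar h}{1/\lambda-1/\mu}\,(an)^{1/\alpha}\,\Phi_\alpha^{-1}(1-\epsilon)+o(n^{1/\alpha}).
\]
\end{itemize}
\end{theorem}
\begin{IEEEproof}
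See Appendix~\ref{app:heavy}.
\end{IEEEproof}

The coefficient in (b) has a simple meaning. One service of length $t$ keeps the queue long for about $t/(1/\lambda-1/\mu)$ jobs, and each of them carries $h_\infty-\bar h$ less information than an average job.

\section{Without Timing Information}
\label{sec:noTiming}
Theorem~\ref{thm:second} already covers this receiver. For additive noise it takes a simpler form.

\begin{proposition}
For additive noise without timestamps, the capacity is
\[
\lambda\Big(\log|\F|-\lim_{n\to\infty}\frac{H(Z^n)}{n}\Big).
\]
Under \eqref{eq:M}, $V_{\min}=V_{\max}$. Moreover, $(\log P_{Z^n}(Z^n)+H(Z^n))/\sqrt n$ converges in distribution to a centered normal law with this variance.
\end{proposition}
\begin{IEEEproof}
Uniform inputs attain $C_n=n\log|\F|-H(Z^n)$, so Theorem~\ref{thm:first} gives the capacity. For these inputs, $\imath_n-C_n=\log P_{Z^n}(Z^n)+H(Z^n)$, and $C_n=nc+O(1)$ under \eqref{eq:M}. By Proposition~\ref{prop:V}, the normalized variable has a symmetric limit law. By \eqref{eq:shannon}, \eqref{eq:addconv}, and Theorem~\ref{thm:second}, its $\epsilon$-quantile is $\sqrt{V_\epsilon}\,\Phi^{-1}(\epsilon)$ for all but countably many $\epsilon$. Symmetry forces $V_{\min}=V_{\max}$, so the law is normal.
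\end{IEEEproof}

The entropy-rate formula is the familiar one for additive ergodic noise. We record it because Theorem~5 in the arXiv version of \cite{CSV} has the marginal entropy $H(\sum_q\pi(q)\psi_q)$ in place of the entropy rate. That expression is in general only a lower bound on capacity.

To see this, take the queue of Proposition~\ref{prop:memory} and $\psi_0\ne\psi_1=\psi_2=\cdots$. The indicators of $Q_i=0$ and $Q_{i+1}=0$ have limiting covariance $\frac12\PR(\tau=1)-\frac14\ge\frac18$. The limiting law of $(Z_i,Z_{i+1})$ differs from the product of its marginals by this covariance times $(\psi_0-\psi_1)^{\otimes2}$. Hence the entropy rate is strictly smaller than the marginal entropy.

\section{Conclusion}
We determined the second-order coding rate of the queue-channel for arbitrary noise on finite alphabets, with or without timestamps. A stable queue admits the normal approximation for all noise models exactly when its service times and batch sizes have finite second moments.

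In general $c$ and $V_\epsilon$ are limits over blocks, and we obtained formulas over a single cycle only under the conditions of Proposition~\ref{prop:cycle}. We have no rate for the remainder in \eqref{eq:main}. The heavy-tailed second term also remains open for non-additive noise and for receivers without timestamps.

\appendix

\subsection{Proof of Lemma~\ref{lem:queue}}
\label{app:queue}
We use two facts from \cite[Chs.~1 and 3]{Gut}, for $r\in\{1,2\}$. If a random walk has negative drift and the positive part of its step is in $L^r$, then its first passage time below zero is in $L^r$. A sum of i.i.d.\ terms in $L^r$, stopped at a stopping time in $L^r$, is in $L^r$.

For Type I arrivals, $\tau$ is the first $i\ge1$ with $\sum_{j\le i}(S_j-(A_{j+1}-A_j))\le0$. For Type II arrivals, let $B_t$ be the work that arrives in slot $t$. It has mean $\lambda/\mu<1$, and it is in $L^2$ under \eqref{eq:M}. Conditioned on $B_1>0$, the busy period ends at the first $t$ with $\sum_{j\le t}(B_j-1)\le0$, and $\tau$ is the number of arrivals up to then. In both cases $\EX\tau<\infty$, and \eqref{eq:M} implies $\EX\tau^2<\infty$.

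Conversely, the first cycle contains every job that arrives by the end of the first service. So $\EX[\tau|S_1]\ge\lambda S_1$, by Wald's identity for Type I and directly for Type II. It also contains the first nonempty batch. Hence $\EX\tau^2<\infty$ implies \eqref{eq:M}.

Let the cycle that contains job $n$ have length $\ell_n$ and last job $n'$. Summing over its possible starting points gives
\begin{equation}
\label{eq:ell}
\PR(\ell_n=l)\le\min(l,n)\,\PR(\tau=l).
\end{equation}
Thus $\{\ell_n\}$ is tight and $\EX\ell_n=o(n)$, with $\EX\ell_n=O(1)$ under \eqref{eq:M}. For Type I arrivals, $A_n\le D_n<A_{n'+1}$. For Type II arrivals, $A_n\le D_n\le D_{n'}$, at least $n$ jobs arrive by $A_n$, and exactly $n'$ arrive by $D_{n'}$. Wald's identity gives $\EX D_n=n/\lambda+O(\EX\ell_n)$ in both cases. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:reduction}}
\label{app:reduction}
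A cycle of length $l$ is determined by $Q_1$ and the numbers $Q_i-Q_{i-1}+1$ for $2\le i\le l$. These are non-negative and sum to $l-1$, so there are at most $\binom{2l-2}{l-1}\le4^{l-1}$ such cycles. Give each a distinct \emph{name}, made of $l-1$ letters from $\{1,2,3,4\}$ followed by $0$. Let $G_1,G_2,\ldots$ be the concatenated names. For the receiver with timestamps, we use the channel with outputs $(Y_i,G_i)$.

On $\{\ell_n\le l\}$, $G^{n+l}$ determines $Q^n$, and $Q^{n+l}$ determines $G^n$. Since $\{\ell_n\}$ is tight, padding codewords with $l=\lceil n^{1/4}\rceil$ fixed letters proves the claim about $M^*$.

For discrete $U,U'$, the identity $P(U)/P(U')=P(U|U')/P(U'|U)$ gives
\begin{equation}
\label{eq:surprisal}
\EX|\log P(U)-\log P(U')|\le H(U|U')+H(U'|U).
\end{equation}
Using this also conditionally on $X$, we find that $\EX|\imath(X;U)-\imath(X;U')|$ is at most twice the right side. Names are prefix-free, so the cycle containing $n$ has entropy at most $\EX\ell_n\log5$. Given that cycle, $Q^n$ and $G^n$ determine each other. The claim about information densities now follows from \eqref{eq:ell}.

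We turn to coalescence. Let $\omega_i$ consist of a cycle, of length $\tau_i$, and an independent uniform variable that generates the noise at time $i$. The state records the current cycle and the position in it, and it is initially empty. Whenever the previous cycle is exhausted, the cycle in $\omega_i$ is loaded. In any run, the cycle starts form an orbit of the map $i\mapsto i+\tau_i$. Two runs agree from the first common point of their orbits.

Let $T(r)$ be the first common point of the orbits of $0$ and $r\ge0$. We claim that $T(r)<\infty$ almost surely, and that
\begin{equation}
\label{eq:couple}
\|T(r)\|_2\le b(1+r)\qquad\text{if }\EX\tau^2<\infty.
\end{equation}
Until they meet, the orbits use different $\tau_i$. We may therefore replace them by independent renewal processes. Since $d=1$, the renewal theorem gives $n_0\ge1$ and $\gamma\in(0,1)$ such that a renewal process hits any given point at distance at least $n_0$ with probability at least $\gamma$.

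Proceed in rounds. In each round the leading process takes $n_0$ steps, and the other steps until it reaches or passes the leader. Let $g_j$ be the gap after $j$ rounds, with $g_0=r$, and stop when the gap is zero. Then $\PR(g_j>0)\le(1-\gamma)^j$, which proves finiteness.

The overshoot of a level at distance $g$ has second moment at most $g\EX\tau^2$, by summing over the starting point of the last step. Hence
\[
\|g_{j+1}\|_2^2\le b\,\EX g_j\le b\,\|g_j\|_2(1-\gamma)^{j/2}.
\]
Induction gives $\|g_{j+1}\|_2\le\max(b,r)(1-\gamma)^{j/4}$. If round $j+1$ takes place, the leading position advances by $n_0$ fresh steps plus $g_{j+1}$. Summing the $L^2$ norms proves \eqref{eq:couple}.

For $i<j$, let the orbit of $i$ first enter $[j,\infty)$ at $j+O$. Then $\PR(O=r)\le\PR(\tau>r)$, and $O$ is independent of $\omega_j,\omega_{j+1},\ldots$. We can take $T_{i,j}$ to have the law of $T(O)$. This family is tight because $\EX\tau<\infty$. By \eqref{eq:couple}, it has bounded mean if $\EX\tau^2<\infty$.

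Finally, replace $\omega_i$ by $\omega_i'$. If no cycle starts at $i$, at most output $i$ changes. Otherwise the runs agree once the orbits of $i+\tau_i$ and $i+\tau_i'$ meet. So we can take $L_i$ with the law of $\min(\tau_i,\tau_i')+T(|\tau_i-\tau_i'|)$, which is in $L^2$ by \eqref{eq:couple}. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:cut}}
\label{app:cut}
On a block $B$, the words $Y$ and $\tilde Y$ differ only in the first $t_B=\min(T_{1,\min B},|B|)$ positions, with $t_B=0$ for the first block. Comparison with the law $2^{-t-1}$ gives $H(t_B)\le1+\EX t_B$. Either word is recovered from the other by listing each $t_B$ and $t_B$ letters. Therefore
\[
H(Y|\tilde Y)+H(\tilde Y|Y)\le m\beta(k).
\]
This gives \eqref{eq:cutinfo}. By \eqref{eq:surprisal}, it also gives \eqref{eq:cutdens} and
\begin{equation}
\label{eq:cutW}
\EX\Big|\log W^n_X(Y)-\sum_B\log W^{|B|}_{X_B}(Y^B)\Big|\le m\beta(k).
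\end{equation}

The channel from $X$ to $\tilde Y$ is a product over blocks. Its capacity is $\sum_BC_{|B|}$, and $I(X;\tilde Y)\le\sum_BI(X_B;Y^B)$. So \eqref{eq:cutinfo} implies
\begin{equation}
\label{eq:cutC}
\Big|C_n-\sum_BC_{|B|}\Big|\le m\beta(k),
\end{equation}
and \eqref{eq:cutdef} follows. By \eqref{eq:cutC}, every limit point of $C_n/n$ lies within $\beta(k)/k$ of $C_k/k$. Since $\beta(k)=o(k)$, the limit exists and satisfies the stated bound. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:F}}
\label{app:F}
Let $\Gamma$ be the product of the measures $\hat R_{|B|}$. Its total mass is at most $e^m$. We have
\[
F-\imath(X;\tilde Y)=\sum_B\log\frac{\hat W^{|B|}_{X_B}(Y^B)}{W^{|B|}_{X_B}(Y^B)}+U,\qquad U=\log\frac{P_{\tilde Y}(\tilde Y)}{\Gamma(\tilde Y)}.
\]
The sum is non-negative and has mean at most $m$. Since $\hat R_l\ge R_l$ and $D(W^l_x\|R_l)\le C_l$,
\[
\EX U\le\sum_BC_{|B|}-I(X;\tilde Y)\le\delta+2m\beta(k).
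\]
Also, $\EX U^-\le\EX\log(1+e^{-U})\le\log(1+e^m)\le2m$. Thus $\EX|U|\le\delta+2m\beta(k)+4m$. Adding \eqref{eq:cutdens} proves \eqref{eq:FL1}.

For a code, put $U'=\log(W^n_X(Y)/\Gamma(Y))$. The decoding regions $\mathcal D_w$ are disjoint, so
\[
\PR(U'\le\log M-m-t)\le\epsilon+e^{-m-t}\sum_w\Gamma(\mathcal D_w)\le\epsilon+e^{-t}.
\]
By \eqref{eq:smooth}, $\EX|\log\Gamma(Y)-\log\Gamma(\tilde Y)|\le m(\log k+\beta(k))$. Together with \eqref{eq:cutW} and $\hat W\ge W$, this gives $\EX(U'-F)^+\le m(\log k+2\beta(k))$. Markov's inequality at level $t$ proves \eqref{eq:Fconv}. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:good}}
\label{app:good}
Let $P$ be the output distribution of the code. For a message $w$ with codeword $x$, let $g_w=\log(\hat W^n_x/\hat P)$, and let $\gamma_w$ be its mean under $W^n_x$. By \eqref{eq:smooth}, the average of $\gamma_w$ is at most $I(X;Y)+1$.

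By \eqref{eq:ES} and Chebyshev's inequality, there is a $t=O(\sqrt n\log n)$ such that $W^n_x(g_w>\gamma_w+t)\le(1-\epsilon)/2$ for every $w$. Hence
\[
\frac{1-\epsilon}{2}\le W^n_x\big(\mathcal D_w\cap\{g_w\le\gamma_w+t\}\big)\le e^{\gamma_w+t}\hat P(\mathcal D_w).
\]
Take logarithms and average over $w$. Since $\sum_w\hat P(\mathcal D_w)\le e$, Jensen's inequality gives
\[
\log\frac{1-\epsilon}{2}\le I(X;Y)+1+t+\log\frac eM,
\]
which is the claim. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:heavy}}
\label{app:heavy}
We first show that, for each $q_0\ge1$, the count $N(q_0)=\#\{i\le\tau:Q_i\le q_0\}$ has an exponential tail. It suffices to show that, after a departure leaving between $1$ and $q_0$ jobs, the cycle ends within a bounded number of departures with conditional probability bounded below.

For Type II arrivals, fix $s$ with $p_S(s)>0$. Require the next $q_0$ services to equal $s$, with no arrival in the next $q_0s$ slots. This has positive probability because $m_A(0)>0$. For Type I arrivals, stability gives $s<s'$ with $p_S(s)p_A(s')>0$. Condition also on the next arrival time. Require the next $r=q_0s'$ services to equal $s$, and the $r$ gaps after that arrival to equal $s'$. Since $rs\le(r-q_0)s'$, the cycle ends within $r$ departures. This proves the tail bound.

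Use uniform inputs, and let $\zeta_1,\zeta_2,\ldots$ be the values of $\zeta$ in successive cycles. They are i.i.d.\ with mean zero. Since $\pi(0)>0$, the number $\kappa=h_\infty-\bar h$ is positive. We can write
\begin{equation}
\label{eq:zeta}
-\zeta=\kappa\tau-\sum_{i\le\tau}(h_\infty-h_{Q_i})-\sum_{i\le\tau}\big(\log\psi_{Q_i}(Z_i)+h_{Q_i}\big).
\end{equation}
The last sum has second moment at most $b\EX\tau<\infty$. For every $\gamma>0$, the first sum lies between $0$ and $\gamma\tau+N(q_0)\log|\F|$ once $q_0$ is large. In particular, $\EX\zeta^2<\infty$ implies $\EX\tau^2<\infty$.

(a) Sufficiency is Theorem~\ref{thm:second}. For necessity we argue as for general cumulative processes; compare \cite{GW}. Suppose the $O(\sqrt n)$ bound holds for every $\epsilon$, and put $U_n=\imath_n-nc$. By \eqref{eq:shannon} and \eqref{eq:addconv}, $\{U_n/\sqrt n\}$ is tight. Hence so is $\{U_j/\sqrt n:j\le n\}$.

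Let $\theta_r$ be the last job of cycle $r$, and put $n=\lceil2r\EX\tau\rceil$. Then $\PR(\theta_r\le n)\to1$. Given $\theta_r=j\le n$, the difference $U_n-U_{\theta_r}$ has the law of $U_{n-j}$. It follows that $(\zeta_1+\cdots+\zeta_r)/\sqrt r$ is tight. For i.i.d.\ summands, this forces a finite second moment \cite[Sec.~10.1]{LT}. So $\EX\tau^2<\infty$, and Lemma~\ref{lem:queue} gives \eqref{eq:M}.

(b) Put $g=1/\lambda-1/\mu$. The integer walk with steps $S_j-(A_{j+1}-A_j)$ has drift $-g$, and the right tail of its step is asymptotic to $at^{-\alpha}$. By \cite[Sec.~2.1]{DS}, which extends \cite{Doney}, its first strictly negative time $\tau'$ satisfies $\PR(\tau'>n)\sim\EX[\tau']\,a(gn)^{-\alpha}$.

We transfer this to $\tau$, the first non-positive time. Let $e_j$ be the probability that $\tau=j$ and the walk is then at zero. We have
\[
\PR(\tau'>n)=\PR(\tau>n)+\sum_{j\le n}e_j\PR(\tau'>n-j).
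\]
A negative step has positive probability, so $e_j\le b\,\PR(\tau'=j+1)=o(j^{-\alpha})$. Splitting the sum at $n/2$ shows that $\PR(\tau>n)\sim(1-\sum_je_j)\PR(\tau'>n)$. Summing the identity over $n$ gives $\EX\tau=(1-\sum_je_j)\EX\tau'$. Hence $\PR(\tau>n)\sim\EX[\tau]\,a(gn)^{-\alpha}$.

By \eqref{eq:zeta}, with $\gamma$ arbitrarily small,
\[
\PR(-\zeta>t)\sim\EX[\tau]\,a(gt/\kappa)^{-\alpha},\qquad \PR(\zeta>t)=o(t^{-\alpha}).
\]
The number of cycles completed by job $n$ is almost surely asymptotic to $n/\EX\tau$. By \eqref{eq:ell}, the contribution of the incomplete cycle is bounded in probability. The stable limit theorem, in Anscombe's form for random indices \cite[Sec.~1.3]{Gut}, therefore gives
\[
\frac{nc-\imath_n}{(\kappa/g)(an)^{1/\alpha}}\Rightarrow\Phi_\alpha.
\]
Since $\Phi_\alpha$ is continuous and strictly increasing, \eqref{eq:shannon} and \eqref{eq:addconv} complete the proof. \hfill$\blacksquare$

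\end{document}
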